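\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\NSR}{\mathrm{NS}_{\RR}}
\newcommand{\MBM}{\mathrm{MBM}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\MonH}{\mathrm{Mon}^{\mathrm{Hdg}}}
\newcommand{\Kah}{\mathscr{K}}
\newcommand{\Pos}{\mathscr{C}}
\newcommand{\PosNS}{\mathscr{C}_{\mathrm{NS}}}
\newcommand{\NN}{\mathscr{N}}

\title[On the rank of the stabilizer of an isotropic nef line bundle]
{On the rank of the stabilizer of an isotropic nef line bundle
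on an irreducible symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsushita expressed the rank of the group of automorphisms of an irreducible
symplectic manifold which preserve an isotropic nef line bundle in terms of
MBM classes. We give a short proof of his formula, in which both the structure
of the group and its rank are read off from the orbit of one ample class.
We also give short proofs of his two companion results, on nef cones and on
deformations with maximal rank.
\end{abstract}

\maketitle

\section{Introduction}

We first fix the notation for the cones and groups which appear below.

\begin{definition}
An \emph{irreducible symplectic manifold} is a simply connected compact
K\"ahler manifold $X$ such that $H^0(X,\Omega^2_X)$ is spanned by a symplectic
form. We write $(x,y)$ for the Beauville--Bogomolov form, scaled to be integral
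on $H^2(X,\ZZ)$, and put $q(x)=(x,x)$. On $H^{1,1}(X,\RR)$ it has signature
$(1,b_2(X)-3)$. The \emph{positive cone} $\Pos(X)\subset H^{1,1}(X,\RR)$ is the
component of $\{q>0\}$ containing the K\"ahler cone $\Kah(X)$.
Let $\NSR(X)$ be the real span of
$\NS(X)=H^{1,1}(X,\RR)\cap H^2(X,\ZZ)$ and $\rho(X)$ its dimension. We put
\[
 \PosNS(X)=\Pos(X)\cap\NSR(X),\qquad \Amp(X)=\Kah(X)\cap\NSR(X),
\]
and write $\Nef(X)$ for the closure of $\Amp(X)$.
\end{definition}

\begin{definition}
The group $\Mon(X)\subset O(H^2(X,\ZZ))$ is generated by the monodromies of
smooth proper families of irreducible symplectic manifolds having $X$ as a
fibre. Its elements which preserve the Hodge structure form the subgroup
$\MonH(X)$.
\end{definition}

As for $K3$ surfaces, automorphisms are governed by the second cohomology.

\begin{theorem}\label{torelli}
Every irreducible symplectic manifold $X$ has the following properties.
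\begin{itemize}
\item[(1)] $\Mon(X)$ has finite index in $O(H^2(X,\ZZ))$
 \textup{(\cite[Theorem 7.2 and the erratum]{Ver})}.
\item[(2)] An element of $\MonH(X)$ which sends some K\"ahler class to a
 K\"ahler class is induced by an automorphism
 \textup{(\cite[Theorem 1.3]{Mar})}.
\item[(3)] Only finitely many automorphisms fix a given K\"ahler class
 \textup{(see \cite[\S 9]{Huy})}.
\end{itemize}
\end{theorem}

Part (3) holds because such automorphisms preserve a Calabi--Yau metric, and so
form a compact subgroup of the discrete group $\Aut(X)$.
The role of the $(-2)$-classes of a $K3$ surface is played by the following
classes of Amerik and Verbitsky.

\begin{definition}[{\cite[Definition 1.13]{AV15}, \cite[\S 2]{AV17}}]
A rational $(1,1)$-class $e$ with $q(e)<0$ is \emph{MBM} if, for some
$\gamma\in\MonH(X)$, the hyperplane $\gamma(e)^\perp$ supports a face of
codimension one of the K\"ahler cone of an irreducible symplectic bimeromorphic
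model of $X$. These classes form a countable set $\MBM(X)$, which is stable
under $\MonH(X)$ and under change of sign. The hyperplanes $e^\perp$,
$e\in\MBM(X)$, are called \emph{walls}.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.2]{AV15}}]\label{chamber}
The cone $\Kah(X)$ is a connected component of the complement in $\Pos(X)$ of
the union of the walls.
\end{theorem}

Thus no K\"ahler class lies on a wall, and every boundary point of $\Kah(X)$ in
$\Pos(X)$ lies on one. For projective $X$ we put
\begin{align*}
 \MBM(X)^\circ&=\{e\in\MBM(X)\mid \dim(e^\perp\cap\Nef(X))=\rho(X)-1\},\\
 \NN(X)&=\{e\in\MBM(X)^\circ\mid (x,e)>0\text{ for all }x\in\Amp(X)\}.
\end{align*}
The first condition says that $\Nef(X)$ contains a nonempty open subset of
$e^\perp\cap\NSR(X)$. Up to sign, each element of $\MBM(X)^\circ$ lies in
$\NN(X)$.

\begin{definition}
A group is \emph{almost abelian of rank $r$} if some normal subgroup of finite
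index maps onto $\ZZ^r$ with finite kernel. A line bundle $L$ is
\emph{isotropic} if $c_1(L)\neq0$ and $q(c_1(L))=0$. We put
$\Aut(X,L)=\{g\in\Aut(X)\mid g^*L\cong L\}$.
\end{definition}

Our purpose is a simple proof of the main theorem of \cite{Mat}.

\begin{theorem}[{\cite[Theorem 1.6]{Mat}}]\label{rank}
Let $L$ be an isotropic line bundle on an irreducible symplectic manifold $X$
such that $\ell=c_1(L)$ lies in $\Nef(X)$. Let $W\subset\NSR(X)$ be the span of
$\ell$ and $\ell^\perp\cap\MBM(X)^\circ$. The group $\Aut(X,L)$ is then almost
abelian, and its rank equals
\[
 \rho(X)-\dim W-1 .
\]
\end{theorem}

\begin{remark}
The cone $\Nef(X)$ is defined as in \cite{Mat}, so it is nonempty only if $X$
is projective. If $X$ is not projective and $\ell$ lies in the closure of
$\Kah(X)$, the formula has to be changed: it would give $-1$ when $\rho(X)=1$.
Our argument also gives the correct formula in that case
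(Remark \ref{nonprojective}).
\end{remark}

The proof in \cite{Mat} lifts $W/\RR\ell$ to a negative definite sublattice,
passes to its orthogonal complement, and applies Oguiso's results on hyperbolic
lattices and almost abelian groups (\cite[Proposition 2.9]{Og07},
\cite[Proposition 9.3]{Og08}). For the opposite inequality it constructs
matrices in an adapted basis of $\NS(X)$, and extends a subgroup of finite
index to $H^2(X,\ZZ)$ by a commensurability argument.

None of these steps is needed here. We fix an ample class $h$ and consider
\[
 \tau(g)=gh-h \pmod{\RR\ell}.
\]
On a subgroup of finite index this is a homomorphism. Its kernel fixes $h$, so
it is finite. Its image is orthogonal to $W$, because the progression
$h+n\tau(g)$, $n\in\ZZ$, cannot cross a wall through $\ell$. Finally, one
explicit formula realizes a multiple of each integral $(1,1)$-class orthogonal
to $W$. Theorems \ref{torelli} and \ref{chamber} are the only results quoted.
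We use neither a bound on the squares of MBM classes nor local finiteness of
the walls, so there is no condition on $b_2(X)$.

\begin{remark}
For elliptic $K3$ surfaces Theorem \ref{rank} is a form of the Shioda--Tate
formula; see \cite[\S 3]{Nik}, and \cite[Proposition 3.2]{BM} for
$(-2)$-classes in hyperbolic lattices. Passing to the subgroup which acts
trivially on $\ell^\perp/\RR\ell$ is Oguiso's device, and $\tau$ is a
coordinate-free version of the homomorphism in the proof of
\cite[Proposition 2.9]{Og07}. The explicit formula is the classical Eichler
transvection \cite[\S 3]{GHS}, which is applied to stabilizers of isotropic
vectors in \cite[proof of Proposition 3.3]{GMMRS}. The use of the Torelli
theorem, and the distinction between walls which contain $\ell$ and walls which
do not, follow \cite[\S 4]{Mat}. That only $\MBM(X)^\circ$ has to be examined
is asserted there; Lemma \ref{facet} supplies a proof.
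\end{remark}

The other two theorems of \cite{Mat} also have short proofs, which we include
as complements. The first extends a theorem of Kov\'acs \cite{Kov} on $K3$
surfaces; see also \cite[\S 3]{ASV}, and \cite{Den} for the pseudo-effective
cone.

\begin{theorem}[{\cite[Theorem 1.5]{Mat}}]\label{cone}
Suppose that the irreducible symplectic manifold $X$ is projective and
$\rho(X)\ge3$. Then $\Nef(X)=\overline{\PosNS(X)}$ when $X$ has no MBM class,
and otherwise
\[
 \Nef(X)=\{x\in\NSR(X)\mid (x,e)\ge0\text{ for all }e\in\NN(X)\}.
\]
\end{theorem}

The rank in Theorem \ref{rank} is at most $\rho(X)-2\le b_2(X)-4$. The second
complement says that this bound is attained.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{Mat}}]\label{deformation}
Let $L$ be an isotropic line bundle on an irreducible symplectic manifold $X$
with $b_2(X)\ge5$. Then $(X,L)$ has arbitrarily small deformations $(X',L')$
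for which $\Aut(X',L')$ is almost abelian of rank $b_2(X)-4$.
\end{theorem}

\begin{remark}
The rank printed in \cite[Theorem 1.7]{Mat} is $b_2(X)-2$. This is a slip: the
pair constructed there has Picard number $b_2(X)-2$ and $\dim W=1$.
\end{remark}

Section 2 constructs automorphisms, and Section 3 completes the proof of
Theorem \ref{rank}. The two complements are proved in Sections 4 and 5.

\section{Construction of automorphisms}

\begin{lemma}\label{transvection}
Let $\ell,v\in\NS(X)$ satisfy $q(\ell)=(\ell,v)=0$. For $x\in H^2(X,\RR)$ put
\[
 T_v(x)=x+(x,\ell)\,v-\Bigl((x,v)+\tfrac12(x,\ell)\,q(v)\Bigr)\ell .
\]
Then $T_{mv}\in\MonH(X)$ for some integer $m>0$.
\end{lemma}

\begin{proof}
Write $T_v(x)=x+av-c\ell$, where $a=(x,\ell)$ and $2c=2(x,v)+a\,q(v)$. Then
\[
 q(T_vx)=q(x)+2a(x,v)+a^2q(v)-2ac=q(x).
\]
Substitution gives $T_vT_w=T_{v+w}$ for $v,w$ orthogonal to $\ell$. Thus
$T_{2v}$ is an isometry of $H^2(X,\ZZ)$. It preserves the Hodge structure,
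since $H^{2,0}(X)$ is orthogonal to $\ell$ and $v$. By
Theorem \ref{torelli} (1), some positive power $T_{2v}^k=T_{2kv}$ lies in
$\Mon(X)$.
\end{proof}

\begin{lemma}\label{facet}
Let $X$ be projective, and let $U$ be a nonempty open subset of $\PosNS(X)$
disjoint from $\Amp(X)$. Then $(x,e)\le0$ for some $x\in U$ and some
$e\in\NN(X)$.
\end{lemma}

\begin{proof}
Fix $h\in\Amp(X)$. For each $e\in\MBM(X)\setminus\MBM(X)^\circ$, the convex
cone $e^\perp\cap\Nef(X)$ and $h$ span a proper subspace of $\NSR(X)$. Choose
$x\in U$ outside these countably many subspaces. The segment
$[h,x]\subset\PosNS(X)$ contains a boundary point $y\ne h$ of $\Amp(X)$. By
Theorem \ref{chamber}, $y$ lies on a wall $e^\perp$, and we may assume
$(h,e)>0$. Then $(x,e)\le0$. Since $x$ is in the span of $h$ and $y$, the
choice of $x$ forces $e\in\NN(X)$.
\end{proof}

\begin{prop}\label{lift}
Let $0\neq\ell\in\Nef(X)$. If $\gamma\in\MonH(X)$ fixes $\ell$ and every
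element of $\ell^\perp\cap\MBM(X)^\circ$, then $\gamma$ is induced by an
automorphism of $X$.
\end{prop}

\begin{proof}
Since $\gamma$ fixes $\ell$, it preserves $\PosNS(X)$. By
Theorem \ref{torelli} (2), it suffices to show that $\gamma(\Amp(X))$ meets
$\Amp(X)$. If it does not, Lemma \ref{facet} gives $a\in\Amp(X)$ and
$e\in\NN(X)$ with $(\gamma a,e)\le0$. As $(a,e)>0$, we have $\gamma e\ne e$,
and so $(\ell,e)\neq0$. As $\ell$ is nef, $(\ell,e)>0$. Hence for some $t\ge0$
\[
 0=(\gamma a+t\ell,\,e)=(a+t\ell,\,\gamma^{-1}e).
\]
The ample class $a+t\ell$ then lies on a wall, contrary to
Theorem \ref{chamber}.
\end{proof}

\section{Proof of Theorem \ref{rank}}

\begin{proof}
Let an automorphism $g$ act on cohomology by $(g^{-1})^*$. Since $X$ is simply
connected, $\Aut(X,L)$ is the stabilizer of $\ell$. Since $\NS(X)$ has
signature $(1,\rho(X)-1)$, the lattice
\[
 E=(\NS(X)\cap\ell^\perp)/(\NS(X)\cap\RR\ell)
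\]
is negative definite. So the kernel $G$ of $\Aut(X,L)\to O(E)$ is a normal
subgroup of finite index. Let $M\subset E$ be the image of
$\NS(X)\cap W^\perp$. The subspace $W$ is rational and
$\RR\ell\subset W\subset\ell^\perp$, so $M$ is free of rank
$\rho(X)-\dim W-1$.

Fix an integral ample class $h$, so that $(h,\ell)>0$, and define
\[
 \tau\colon G\to E,\qquad \tau(g)=[gh-h].
\]
This is a homomorphism, because $gg'h-h=g(g'h-h)+(gh-h)$ and $g$ acts trivially
on $E$. It suffices to show that its kernel is finite and that its image is a
subgroup of finite index of $M$.

\smallskip
(1) \emph{The kernel is finite.} If $gh=h+c\ell$, then $q(gh)=q(h)$ gives
$2c(h,\ell)=0$. So $gh=h$, and Theorem \ref{torelli} (3) applies.

\smallskip
(2) \emph{The image lies in $M$.} Let $g\in G$ and
$e\in\ell^\perp\cap\MBM(X)$. The classes $g^nh$ are ample, so they lie on the
same side of $e^\perp$. That is, the numbers
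\[
 (g^nh,e)=(h,e)+n\,(\tau(g),e),\qquad n\in\ZZ,
\]
all have the same sign. Hence $(\tau(g),e)=0$.

\smallskip
(3) \emph{The image contains a positive multiple of each element of $M$.}
Let $v\in\NS(X)\cap W^\perp$, and take $m$ as in Lemma \ref{transvection}. For
$x\in\ell^\perp$ we have $T_{mv}(x)=x-m(x,v)\ell$. So $T_{mv}$ fixes $W$
pointwise and acts trivially on $E$. By Proposition \ref{lift} it is induced by
some $g\in G$, and $\tau(g)=m(h,\ell)[v]$.
\end{proof}

\begin{remark}\label{nonprojective}
Suppose instead that $X$ is not projective and that the isotropic class
$\ell=c_1(L)$ lies in $\overline{\Kah(X)}$. Let $W$ be the span of $\ell$ and
$\MBM(X)$. Then \emph{$\Aut(X,L)$ is almost abelian of rank $\rho(X)-\dim W$}.
(The upper bound $\rho(X)-1$ is in \cite{Og08}.)

Indeed, by the projectivity criterion \cite[Theorem 3.11 and the erratum]{Huy},
$\NS(X)$ has no class of positive square. So it is orthogonal to $\ell$, and
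$\NSR(X)/\RR\ell$ is negative definite. Define $E$ with $H^2(X,\ZZ)$ in place
of $\NS(X)$. The image $M\subset E$ of $\NS(X)\cap W^\perp$ now has rank
$\rho(X)-\dim W$. The group $\Aut(X,L)$ still acts on $E$ through a finite
group, since it preserves the positive plane $(H^{2,0}\oplus H^{0,2})_\RR$ in
$E\otimes\RR$ and its negative definite complement.

Define $G$ and $\tau$ as before, using any $h\in H^2(X,\ZZ)$ with $(h,\ell)>0$.
Take a K\"ahler class $\kappa$ with $(\kappa,\ell)=(h,\ell)$. Since $\kappa-h$
is orthogonal to $\ell$, we have $\tau(g)=[g\kappa-\kappa]$ in $E\otimes\RR$.
In particular $gh-h\in\NS(X)$. Steps (1) and (2) now hold with $\kappa$ in
place of $h$. In step (3), the isometries $T_{tv}$, $t\in\RR$, fix every MBM
class. So the path $T_{tv}\kappa$ in $\Pos(X)$ meets no wall and stays in
$\Kah(X)$, and Theorem \ref{torelli} (2) replaces Proposition \ref{lift}.
\end{remark}

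\section{Proof of Theorem \ref{cone}}

We use an isometry of a sublattice of rank two, as in \cite{Kov} and
\cite[\S 3]{ASV}. The sublattice can always be chosen anisotropic, so rational
isotropic classes need no separate treatment.

\begin{proof}
The case $\MBM(X)=\emptyset$ follows from Theorem \ref{chamber}. Suppose that
there is a wall. Let $D\supset\Nef(X)$ be the closed convex cone on the right
side of the formula, and $D^\circ$ its interior. Every $e\in\NN(X)$ is positive
on $D^\circ$. By Lemma \ref{facet}, the open set
$(D^\circ\cap\PosNS(X))\setminus\Nef(X)$ is therefore empty. Since $\Amp(X)$ is
the interior of $\Nef(X)$, we get
\begin{equation}\label{interior}
 D^\circ\cap\PosNS(X)=\Amp(X).
\end{equation}
If $q>0$ on $D^\circ$, then $D^\circ\subset\PosNS(X)$ by connectedness, and
$D=\Nef(X)$. Otherwise the open cone $D^\circ$ contains an integral class $x$
with $q(x)<0$. We show that this is impossible.

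A wall divides $\PosNS(X)$ into two nonempty open parts, one of which misses
$\Amp(X)$. So by Lemma \ref{facet} there is a class $e\in\NN(X)$. Choose an
integral $y\in e^\perp\cap\Nef(X)$ with $q(y)>0$. The integral quadratic form
$\Delta(z)=(z,y)^2-q(z)q(y)$ is positive definite on $\NSR(X)/\RR y$, a space
of dimension at least two. We may assume that $\Delta(x)$ is not a square.
Indeed, if $\Delta(x)=a^2$ with $a\in\ZZ_{>0}$, take an integral $z$ which is
$\Delta$-orthogonal to $x$ and has $\Delta(z)>0$. For large $n$ the class
$nx+z$ lies in $D^\circ$, has negative square, and satisfies
\[
 (na)^2<\Delta(nx+z)=(na)^2+\Delta(z)<(na+1)^2 .
\]

The lattice $P=\ZZ x+\ZZ y$ is now indefinite and anisotropic. Pell's equation
gives an isometry of $P$ with eigenvalues $\lambda>1$ and $\lambda^{-1}$; its
eigenlines are the two real isotropic lines. Extend it to an isometry $\gamma$
of $H^2(X,\QQ)$ by the identity on the orthogonal lattice
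$P^\perp\subset H^2(X,\ZZ)$. It fixes $H^{2,0}(X)$ and permutes the finitely
many overlattices of $P\oplus P^\perp$ of any given index, so some power of it
preserves $H^2(X,\ZZ)$. By Theorem \ref{torelli} (1), after passing to a power
we may assume $\gamma\in\MonH(X)$.

The open segment from $y$ to $x$ lies in $D^\circ$ and contains an isotropic
vector. Hence $y=u+u'$, where $u,u'\in\overline{\PosNS(X)}$ span the isotropic
lines of $P\otimes\RR$ and $u\in D^\circ$. Replacing $\gamma$ by its inverse if
necessary, we have $\gamma u=\lambda u$. For large $n$ the class
\[
 \lambda^{-n}\gamma^ny=u+\lambda^{-2n}u'
\]
lies in $D^\circ\cap\PosNS(X)$, so it is ample by \eqref{interior}. But it lies
on the wall $(\gamma^ne)^\perp$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{deformation}}

Put $\ell=c_1(L)$. In this section $\ell^\perp$ is taken in $H^2(X,\RR)$. We
need three further known results.
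\begin{itemize}
\item[(a)] The positive plane $\Pi=(H^{2,0}\oplus H^{0,2})_\RR$ identifies the
 base of the Kuranishi family of $(X,L)$ with an open subset of the
 Grassmannian of planes in $\ell^\perp$
 (\cite[Th\'eor\`eme 5]{Bea}, \cite[\S 1]{Huy}).
\item[(b)] A K\"ahler class on one fibre extends to a continuous family of
 K\"ahler classes on the nearby fibres \cite{KS}.
\item[(c)] Since $b_2(X)\ge5$, there is $N>0$ such that $q(e)\ge-N$ for every
 primitive integral MBM class $e$ on every deformation of $X$
 (\cite[Corollary 1.4]{AV20}).
\end{itemize}
As in \cite[\S 5]{Mat}, we choose a rational period for which no wall contains
$\ell$. We check directly that $\ell$ is nef there, so no change of birational
model is needed.

\begin{proof}
Replacing $L$ by its dual does not change the groups in question. So we may
assume that $\ell$ lies in the closure of the positive cone of $X$, and hence
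of all nearby fibres. By (a), a very general nearby fibre $X_0$ has
$\NSR(X_0)=\RR\ell$. It has no MBM class, so $\Kah(X_0)=\Pos(X_0)$. If
$\kappa'\in\Pos(X_0)$ and $\varepsilon>0$ is small, the K\"ahler class
$\kappa=\ell+\varepsilon\kappa'$ satisfies
\[
 N(\kappa,\ell)^2<q(\kappa).
\]
Let $\Pi_0$ be the plane of $X_0$. Choose rational planes $\Pi_j\to\Pi_0$ in
$\ell^\perp$, and K\"ahler classes $\kappa_j\to\kappa$ on the corresponding
fibres $X_j$. Each $X_j$ has Picard number $b_2(X)-2$, and so is projective.
We claim that, for large $j$, every primitive integral $e\in\MBM(X_j)$ with
$(e,\kappa_j)>0$ satisfies $(e,\ell)>0$.

If $(e,\ell)<0$, then $e$ is orthogonal to $y=\kappa_j+t\ell$ for some $t>0$.
Apply the Cauchy--Schwarz inequality, in the negative definite space
$y^\perp\cap H^{1,1}(X_j,\RR)$, to $e$ and the projection of $\ell$. We get
\[
 1\le(e,\ell)^2\le N\frac{(y,\ell)^2}{q(y)}
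  \le N\frac{(\kappa_j,\ell)^2}{q(\kappa_j)},
\]
which is false for large $j$.

Suppose next that infinitely many $X_j$ have a primitive integral MBM class
$e_j\in\ell^\perp$. The space $\ell^\perp/\RR\ell$ has signature
$(2,b_2(X)-4)$. Reversing the sign of $q$ on the orthogonal complement of
$\Pi_j$ gives positive definite forms $Q_j\to Q_0$ on it, and $Q_j(e_j)\le N$.
So the $e_j$ fall into finitely many classes modulo $\RR\ell$. One of them is
then orthogonal to infinitely many $\Pi_j$, and hence to $\Pi_0$. This is a
class of negative square in $\NS(X_0)$, which is absurd. The claim follows.

By the claim, for large $j$ no wall of $X_j$ contains $\ell$ or meets the ray
$\kappa_j+\RR_{\ge0}\ell$. Hence $\ell\in\Nef(X_j)$ by Theorem \ref{chamber},
and $W=\RR\ell$. Theorem \ref{rank} gives the rank $b_2(X)-4$.
\end{proof}

\end{document}
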